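\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\zb}{\bar z}
\newcommand{\ub}{\bar u}
\newcommand{\tb}{\bar\tau}
\newcommand{\sh}{\hat s}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\Li}{{\rm Li}}
\newcommand{\dd}{{\rm d}}
\newcommand{\K}{{\cal K}}
\newcommand{\kap}{\boldsymbol\kappa}
\newcommand{\gev}{\,{\rm GeV}}

\begin{document}
\title{Jet Photoproduction at Low $x$ beyond Fixed Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Dijet photoproduction at a high-energy electron-proton collider gives access
to the gluon densities of the proton and the photon at low $x$. We derive the
leading low-$x$ logarithms of its $\overline{\rm MS}$ coefficient functions
to all orders in $\alpha_s$, for direct and resolved photons and for low $x$
in either beam particle. With a cut on the dijet imbalance, each order is
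given in closed form by polylogarithms. For the cuts proposed for THERA we
also give explicit next-to-leading and next-to-next-to-leading order
coefficients. We then construct non-negative event weights which cancel all
process-dependent leading logarithms. At this accuracy, the gluon term of the
weighted cross section is the Born cross section times the integrated gluon
density at the observed $x$, whatever the transverse momentum distribution of
the gluons. The weights can be used down to $4/3$ of the smallest
kinematically allowed $x$.
\end{abstract}

\section{Motivation}

Hard jets produced in photon-proton collisions are sensitive to the gluons in
both beam particles already at leading order. From two jets one can form
estimators $x_p^{\rm obs}$ and $x_\gamma^{\rm obs}$ of the parton momentum
fractions. Klasen showed in next-to-leading order (NLO) that a collider like
THERA, with $\sqrt S=959$--$1357\gev$, would lower both to a few times
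$10^{-3}$ for average transverse energies $\bar E_T>25\gev$ \cite{Klasen}. He
proposed to use this range to cross-check the gluon in the proton and to
measure the gluon in the photon. With softer jets and nuclear beams at the
LHeC and FCC, Guzey and Klasen later reached $10^{-4}$--$10^{-5}$ on the
hadron side, again in NLO \cite{GK}.

The NLO calculations \cite{NLO} have now been matched to parton showers
\cite{Sherpa,Powheg}. For single jets, the threshold terms at
next-to-next-to-leading order (NNLO) are known \cite{KKM}. There are also new
parton densities for the photon \cite{PDF}, whose gluon remains poorly
constrained at low $x$.

For given beams and cuts, the reach found in \cite{Klasen} is essentially the
kinematic limit $x_\gamma^{\rm obs}x_p^{\rm obs}\geq4\bar E_T^2/(yS)$, where
$y$ is the energy fraction of the photon. What can be improved is the relation
between the cross section and the gluon density. At relative order
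$\alpha_s^n$, a bin at $x^{\rm obs}$ receives contributions from partons at
all larger $x'$, enhanced by $\ln^{n-1}(x'/x^{\rm obs})$. An NLO calculation
contains only the first of these terms.

Such terms can be summed with high-energy factorization \cite{CCH,CH}, also
for differential distributions \cite{CFM}. The off-shell matrix elements for
dijets are known \cite{Deak,NSZ,Kotko} and have been folded numerically with
models of the unintegrated gluon density, for example in \cite{Szczurek}. The
closest analytic result known to us is Zoia's resummation for the transverse
momentum of a single outgoing parton \cite{Zoia}. De Oliveira, Martin and
Ryskin proposed to absorb the NLO logarithm by a choice of factorization scale
and combined this with a transverse momentum cut in Drell--Yan production
\cite{OMR}. The choice of scale has also been studied for jets \cite{MR}.

The purpose of this paper is to obtain the all-order dijet coefficient
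functions, and then to define a dijet observable in which their
process-dependent part cancels. To our knowledge both results are new. The
factorization theorem and the off-shell amplitudes are taken from the
literature.

\section{Dijet Cross Section}

We work at fixed $y$, so that a bremsstrahlung or laser spectrum can be folded
in afterwards. The beam particle probed at low $x$ is called the target and
the other the projectile. Their observed momentum fractions are $x$ and $\xi$.
Thus $(x,\xi)=(x_p^{\rm obs},x_\gamma^{\rm obs})$ for the gluon in the proton,
and conversely for the gluon in the photon. At THERA, with $y<0.85$, the
kinematic limit is $x\xi\geq0.0016$. The two fractions cannot both be below
$0.04$, and we sum only the logarithms of $x$. We use $C_A=3$, $C_F=4/3$ and
five massless flavors with charges $Q_f$.

Jets are defined by the $k_T$ algorithm with unit radius. We take the two
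hardest jets in a rapidity window which contains the bin under study and whose
width stays fixed as $x\to0$. The window is part of the definition. Taking the
two hardest jets of the whole event would veto radiation at all rapidities,
and our formulas would not apply.

Let ${\bf p}_{1,2}$ be the transverse momenta of the jets, $p_{1,2}$ their
moduli, and $\eta_{1,2}$ their rapidities, positive along the target
direction. We define
\begin{equation}
 z=\frac{p_1e^{-\eta_1}}{p_1e^{-\eta_1}+p_2e^{-\eta_2}},\qquad
 u=\frac{p_1e^{\eta_1}}{p_1e^{\eta_1}+p_2e^{\eta_2}},\qquad
 \sh=x\,\xi\,yS,
\end{equation}
and label the jets so that $z\leq1/2$. We write $\zb=1-z$, likewise for other
fractions, and $w=z\zb$. The imbalance is ${\bf k}={\bf p}_1+{\bf p}_2$, and
the relative momentum is $\kap=\zb{\bf p}_1-z{\bf p}_2$. With $\tau=k^2/\sh$,
\begin{equation}
 p_1^2=zu\sh,\qquad p_2^2=\zb\ub\sh,\qquad \kappa^2=w\tb\sh .
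 \label{eq:kin}
\end{equation}
Let $\Delta\phi$ be the angle between ${\bf p}_1$ and ${\bf p}_2$, and $\phi$
the angle between $\kap$ and ${\bf k}$. Squaring ${\bf k}={\bf p}_1+{\bf p}_2$
and ${\bf p}_1=\kap+z{\bf k}$ gives
\begin{align}
 \tau&=zu+\zb\ub+2\sqrt{wu\ub}\,\cos\Delta\phi, \label{eq:tau}\\
 u&=u_0+2\sqrt{w\tau\tb}\,\cos\phi,\qquad u_0=\zb\tb+z\tau. \label{eq:u}
\end{align}
Since $\dd^2p_1\dd^2p_2=\dd^2\kappa\,\dd^2k$, integration over the overall
azimuth leaves
\begin{equation}
 \dd^2p_1\,\dd^2p_2=\frac\pi2\,w\sh\,\dd\sh\,\dd u\,\dd\Delta\phi
 =\frac\pi2\,w\sh\,\dd\sh\,\dd\tau\,\dd\phi .
 \label{eq:ps}
\end{equation}
In Born kinematics, $\tau=0$, $u=\zb$, $\bar E_T^2=w\sh$ and
$|\cos\theta^*|=1-2z$.

We use high-energy factorization in the following form \cite{CCH,CH,Deak}. At
leading twist and leading logarithmic accuracy, the gluon term is the
lowest-order cross section for $a+g^*\to b+c$, integrated with the measure
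$\dd G(x,k^2)$. Here $a$ is a collinear parton of the projectile or the direct
photon. The gluon has transverse momentum ${\bf k}$ and polarization
${\bf k}/k$, and $G(x,k^2)$ is the process-independent density of gluons with
transverse momentum up to $k$. Each logarithm comes from the rapidity integral
of one further parton, and confining that parton to the window loses the
logarithm. At this accuracy the two jets are therefore $b$ and $c$, and $x$
and $\xi$ are the momentum fractions of $g^*$ and $a$.

The moments $G_N=\int_0^1\dd x\,x^NG$ are related to the $\overline{\rm MS}$
gluon and quark singlet densities $g$ and $\Sigma$ at the scale $\mu$ by
\cite{CH}
\begin{equation}
 G_N(k^2)=R_N\left(\frac{k^2}{\mu^2}\right)^{\gamma_N}F_N-\frac49\Sigma_N,
 \qquad F=g+\frac49\Sigma .
 \label{eq:G}
\end{equation}
The constant contributes to $\dd G$ at $k=0$. With $\ab=C_A\alpha_s/\pi$, the
anomalous dimension solves
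$N=\ab[2\psi(1)-\psi(\gamma_N)-\psi(1-\gamma_N)]$. The universal scheme factor
$R_N$ is given to all orders in \cite{CH}. The expansions begin with
\begin{equation}
 \gamma_N=\frac{\ab}{N}+2\zeta_3\left(\frac{\ab}{N}\right)^4+\dots,\qquad
 R_N=1+\frac83\zeta_3\left(\frac{\ab}{N}\right)^3+\dots
\end{equation}
Born processes with a quark from the target receive no further leading
logarithms. For a photon target, ladders which start at the pointlike photon
are of higher order, because its parton densities count as $\alpha/\alpha_s$.

The off-shell amplitude is simplest in its light-cone form \cite{NSZ}, which
is equivalent to the covariant one \cite{Kotko}. Let $b$ form jet 1. The gluon
is absorbed by $b$ or $c$ after the splitting, or by $a$ before it. With
$\boldsymbol\Psi({\bf q})={\bf q}/q^2$ and color charges $T_i$, this gives
\begin{equation}
 {\cal A}=T_b\boldsymbol\Psi(-{\bf p}_2)+T_c\boldsymbol\Psi({\bf p}_1)
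 -(T_b+T_c)\boldsymbol\Psi(\kap).
\end{equation}
The sum over helicities and colors at the splitting vertex multiplies
$|{\cal A}|^2$ by $P_{ba}(z)$, where
\begin{gather}
 P_{q\gamma}=3Q_f^2(1-2w),\qquad P_{qg}=\frac{1-2w}{2},\qquad
 P_{gg}=2C_A\frac{(1-w)^2}{w},\nonumber\\
 P_{gq}(z)=P_{qq}(\zb)=C_F\frac{1+\zb^2}{z}.
\end{gather}
The three charges in ${\cal A}$ add up to zero. Its square is therefore a sum
over pairs of terms
$|\boldsymbol\Psi({\bf q})-\boldsymbol\Psi({\bf q}')|^2
=({\bf q}-{\bf q}')^2/(q^2q'^2)$. Their coefficients are
$c_{bc}=(C_b+C_c-C_a)/2$ and its permutations, where $C_i$ is the Casimir of
particle $i$ and $C_\gamma=0$. The three momentum differences are ${\bf k}$,
$\zb{\bf k}$ and $z{\bf k}$, so that Eq.~(\ref{eq:kin}) gives
\begin{equation}
 \K\equiv\frac{w\sh^2|{\cal A}|^2}{k^2}
 =\frac{c_{bc}}{u\ub}
 +\frac1\tb\left(\frac{c_{ab}\,\zb}{\ub}+\frac{c_{ac}\,z}{u}\right).
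 \label{eq:K}
\end{equation}
Its Born value is
\begin{equation}
 K_0=\frac{c_{bc}+c_{ab}\zb^2+c_{ac}z^2}{w}
 =\frac{C_b}{z}+\frac{C_c}{\zb}-C_a .
\end{equation}

The cross section per unit $\dd z\,\dd^2p_1\dd^2p_2$ is proportional to
$P_{ba}|{\cal A}|^2k^{-2}\,\partial(xG)/\partial k^2$. Using Eq.~(\ref{eq:ps})
and $\dd\sh/\sh=\dd x/x$, we obtain
\begin{equation}
 \frac{\dd^3\sigma}{\dd\xi\,\dd x\,\dd z}
 =\frac{\pi\alpha_s}{4\sh}\sum_a\alpha_af_a(\xi)\sum_{(b,c)}P_{ba}(z)
 \int\dd G(x,k^2)\,\langle\Theta\K\rangle_\phi+\sigma_q .
 \label{eq:master}
\end{equation}
The brackets denote an azimuthal average, and the sum runs over ordered pairs
$(b,c)$. The function $\Theta$ contains the cuts and weights and equals one in
Born kinematics. The $f_a$ are the parton densities of the projectile, with
$\alpha_a=\alpha_s$. For direct photons, $f_\gamma=\delta(1-\xi)$ and
$\alpha_\gamma=\alpha$. Finally, $\sigma_q$ is the differential Born cross
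section on target quarks.

The normalization is fixed by the collinear limit, which also checks
Eq.~(\ref{eq:K}). For $\gamma g\to q\bar q$, $qg\to gq$, $gg\to gg$ and
$gg\to q\bar q$, the product $P_{ba}K_0/4$ equals
\begin{gather}
 Q_f^2\,\frac{1-2w}{w},\qquad
 (1+\zb^2)\left(\frac1{z^2}+\frac4{9\zb}\right),\nonumber\\
 \frac92\,\frac{(1-w)^3}{w^2},\qquad
 (1-2w)\left(\frac1{6w}-\frac38\right).
\end{gather}
These are the standard squared Born matrix elements at $\hat t=-z\sh$ and
$\hat u=-\zb\sh$.

Inserting Eq.~(\ref{eq:G}) at fixed $\sh$ turns the integral in
Eq.~(\ref{eq:master}) into
\begin{equation}
 K_0\left\{g_N+\left[h(\gamma_N)R_N-1\right]F_N\right\},
\end{equation}
where
\begin{equation}
 h(M)=\frac{M}{K_0}\left(\frac{\sh}{\mu^2}\right)^M
 \int_0^1\dd\tau\,\tau^{M-1}\langle\Theta\K\rangle_\phi
 =1+h_1M+h_2M^2+\dots
 \label{eq:h}
\end{equation}
Write $h(\gamma_N)R_N=1+\sum_nd_n(\ab/N)^n$. In each Born channel the gluon
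density is then replaced according to
\begin{equation}
 xg(x)\;\to\;xg(x)+\sum_{n\geq1}\frac{d_n\ab^n}{(n-1)!}
 \int_x^1\dd x'\,F(x')\ln^{n-1}\frac{x'}{x},
 \label{eq:tail}
\end{equation}
with $d_1=h_1$, $d_2=h_2$ and $d_3=h_3+8\zeta_3/3$. The terms with $n\geq2$
can be added to an NLO calculation without double counting.

\section{Results}

We begin with a cut on the imbalance alone, $\tau<\tau_0<z$. The condition
$\tau<z$ is equivalent to $\kappa>\zb k$. It implies
\begin{equation}
 p_{1,2}\geq\kappa-\zb k>0,\qquad
 {\bf p}_1\cdot{\bf p}_2\leq-(\kappa-\zb k)(\kappa+zk)<0 .
 \label{eq:sep}
\end{equation}
The two partons are thus more than $\pi/2$ apart in azimuth and are never
merged. From Eq.~(\ref{eq:u}) and
$\langle(A+B\cos\phi)^{-1}\rangle_\phi=(A^2-B^2)^{-1/2}$ we find
\begin{equation}
 \langle1/u\rangle_\phi=\frac1{\zb-\tau},\qquad
 \langle1/\ub\rangle_\phi=\frac1{z-\tau}.
\end{equation}
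We insert these in Eq.~(\ref{eq:K}), using $1/(u\ub)=1/u+1/\ub$ and partial
fractions in $\tau$. Since $c_{bc}+c_{ab}=C_b$, $c_{bc}+c_{ac}=C_c$ and
$c_{ab}+c_{ac}=C_a$, one pole remains for each parton,
\begin{equation}
 \langle\K\rangle_\phi
 =\frac{C_b}{z-\tau}+\frac{C_c}{\zb-\tau}-\frac{C_a}{1-\tau}.
\end{equation}
Each pole can be expanded as a geometric series and integrated term by term.
With $M/(M+n)=-\sum_{j\geq1}(-M/n)^j$ for $n\geq1$ and $|M|<1$, the result is
\begin{multline}
 h(M)=\left(\frac{\tau_0\sh}{\mu^2}\right)^M
 \bigg\{1-\frac1{K_0}\sum_{j\geq1}(-M)^j
 \bigg[\frac{C_b}{z}\Li_j\Big(\frac{\tau_0}{z}\Big)\\
 +\frac{C_c}{\zb}\Li_j\Big(\frac{\tau_0}{\zb}\Big)
 -C_a\Li_j(\tau_0)\bigg]\bigg\}.
 \label{eq:allorders}
\end{multline}
This determines all $d_n$ in all channels, for low $x_p^{\rm obs}$ and for low
$x_\gamma^{\rm obs}$.

\bigskip

Next we turn to the cuts of \cite{Klasen}, $\bar E_T>25\gev$ and
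$|p_1-p_2|<\bar E_T/2$. With $e^v=p_1^2/p_2^2$, the second cut reads
$|v|<V=2\ln\rho$, where $\rho=5/3$. In a general bin, $h(M)$ is the double
integral (\ref{eq:h}) with these cuts and the jet algorithm included in
$\Theta$. It can be reduced further in the region
\begin{equation}
 \sqrt{w\sh}>\tfrac54\times25\gev,\qquad z<0.18 .
 \label{eq:region}
\end{equation}
To see this, put $D=z+\zb e^v$, so that $u=\zb e^v/D$ and $\ub=z/D$. Then
$\bar E_T^2=w\sh(1+e^{v/2})^2/(4D)\geq(4/5)^2w\sh$, and the first cut is
always passed. Also $|\eta_1-\eta_2|=\ln(\zb/z)+v/2>1$, so the partons are not
merged.

We choose $\mu^2=w\sh$ and integrate over $v$ and $\Delta\phi$, using
Eq.~(\ref{eq:ps}) and $\dd u=u\ub\,\dd v$. Equation (\ref{eq:tau}) gives
$\tau=wX/D$ and $\tb=Y/D$, where
\begin{equation}
 X=|e^{v/2}+e^{i\Delta\phi}|^2,\qquad Y=|\zb e^{v/2}-ze^{i\Delta\phi}|^2 .
\end{equation}
Writing $1/\tb=1+\tau/\tb$ in Eq.~(\ref{eq:K}) splits $h$ into $h^A+h^B$, with
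\begin{align}
 h^A&=M\int_{-V}^V\dd v\,D^{-M}(\bar\beta+\beta e^v)
 \langle X^{M-1}\rangle_{\Delta\phi},\qquad
 \beta=\frac{\zb(c_{bc}+c_{ab}\zb)}{wK_0},\\
 h^B&=\frac M{K_0}\int_{-V}^V\dd v\,(c_{ab}\zb^2e^v+c_{ac}z^2)
 \left\langle\frac{(X/D)^M}{Y}\right\rangle_{\Delta\phi}.
\end{align}
For direct photons, $\beta=\zb$ and $h^B=0$.

In $h^A$ we set $t=e^{-|v|}$ and $t_0=\rho^{-2}$. The binomial series gives
$\langle|1+\sqrt t\,e^{i\Delta\phi}|^{2M-2}\rangle={}_2F_1(1-M,1-M;1;t)$.
Euler's transformation then leads to
\begin{multline}
 h^A=M\int_{t_0}^1\frac{\dd t}{t}\,(1-t)^{2M-1}\,{}_2F_1(M,M;1;t)\\
 \times\left[\frac{\beta+\bar\beta t}{(\zb+zt)^M}
 +\frac{\bar\beta+\beta t}{(z+\zb t)^M}\right].
\end{multline}
To expand in $M$, we subtract the endpoint at $t=1$, where the square bracket
equals 2, and use $2M\int_{t_0}^1\dd t\,(1-t)^{2M-1}=(1-t_0)^{2M}$. The
hypergeometric function is $1+M^2\Li_2(t)+\dots$. Through order $M^2$ it
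matters only at the endpoint, where it adds $\zeta_2M^2$.

In $h^B$, the factor $(\zb^2e^v-z^2)/Y$ is the Poisson kernel of the unit disk
at the point $ze^{-v/2}/\zb$. Averaging $\ln(X/D)$ with it evaluates the
harmonic extension at that point, which is
\begin{equation}
 \Lambda(v)=-2\ln\zb+
 \begin{cases}\ln(\zb+ze^{-v}),&v>0,\\ -\ln(z+\zb e^v),&v<0.\end{cases}
\end{equation}
Collecting both parts, we obtain the NLO and NNLO coefficients
\begin{align}
 h_1={}&2\ln\Big(\rho-\frac1\rho\Big)+\frac1{K_0}
 \left[4c_{ab}\ln\rho+C_a\ln\frac{\zb^2-z^2/\rho^2}{\zb^2-z^2\rho^2}\right],
 \label{eq:h1}\\
 h_2={}&2\Li_2(t_0)-\zeta_2+2\ln^2(1-t_0)\nonumber\\
 &-\int_{t_0}^1\dd t\,
 \frac{(\beta+\bar\beta t)\ln(\zb+zt)+(\bar\beta+\beta t)\ln(z+\zb t)}
 {t(1-t)}\nonumber\\
 &+\frac1{K_0}\int_{-V}^V\dd v\,
 \frac{c_{ab}\zb^2e^v+c_{ac}z^2}{\zb^2e^v-z^2}\,\Lambda(v).
 \label{eq:h2}
\end{align}

For direct photons, $h_1=2\ln(16/15)\simeq0.13$ throughout the region
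(\ref{eq:region}). It is small by accident, since $\rho$ is close to the
solution $1.618$ of $\rho-1/\rho=1$. For $gg\to gg$ at $z=0.15$,
Eq.~(\ref{eq:h1}) gives $0.29$. As $z\to0$ we have $\beta\to1$ and $h^B\to0$,
and all channels approach
\begin{equation}
 h_1\simeq0.13,\qquad
 h_2=\Li_2(t_0)+2\ln^2(1-t_0)-\ln t_0\ln(1-t_0)\simeq0.34 .
\end{equation}
For a rough estimate, take $\ab=0.14$ and $xF\propto x^{-1/2}$, which selects
$N=1/2$. The NLO and NNLO terms are then about 4\% and 3\% of $xF$. This
supports the use of NLO rates in \cite{Klasen}, but suggests that the omitted
logarithm is comparable to the one retained. A change of scale multiplies $h$
by an exponential in $M$ and leaves $h_2-h_1^2/2\simeq0.33$ unchanged. No
choice of scale can therefore remove both terms.

\bigskip

We now show that event weights can remove all the $h_n$. The reason is that
\begin{equation}
 u\ub\,\K=c_{bc}+\frac{c_{ab}\,\zb u+c_{ac}\,z\ub}{\tb}
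 \label{eq:linear}
\end{equation}
is linear in $u$ at fixed $z$ and $\tau$. By Eq.~(\ref{eq:u}), its azimuthal
average over any range symmetric about $u_0$ equals its value at $u_0$.

Consider a bin with $\sqrt{w\sh}>25\gev$ and events with $\tau<\tau_0<z$.
These are not merged, by Eq.~(\ref{eq:sep}). The cuts of \cite{Klasen} select
an interval in $u$, because $p_1/p_2$ is monotonic and $\bar E_T$ is concave
in $u$. At $u=u_0$,
\begin{equation}
 p_1^2=w\sh\,(\tb+\tau z/\zb),\qquad p_2^2=w\sh\,(\tb+\tau\zb/z).
\end{equation}
Hence $1/2<p_1^2/p_2^2\leq1$ and $\bar E_T^2\geq p_1p_2\geq w\sh$, so that
$u_0$ lies inside the interval. Let $\delta>0$ be its distance from the nearer
end. We give each event the weight
\begin{equation}
 W=\frac{p_1^2p_2^2}{(w\sh)^2}\,
 \frac{\theta(\delta-|u-u_0|)\,\theta(\tau_0-\tau)}{\Omega},
 \label{eq:W}
\end{equation}
where
\begin{equation}
 \Omega=\frac2\pi\arcsin\min\Big(1,\frac{\delta}{2\sqrt{w\tau\tb}}\Big)
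\end{equation}
is the fraction of azimuths that is kept. The weight depends only on the
momenta of two hard jets and tends to one in Born kinematics, so it is
infrared safe. Its first factor equals $u\ub/w$. Evaluating
Eq.~(\ref{eq:linear}) at $u_0$, we find
\begin{equation}
 \langle W\K\rangle_\phi=K_0+C_a\,\epsilon,\qquad \epsilon=\tau/\tb<1 .
 \label{eq:flat}
\end{equation}
For direct photons $C_a=0$, and the dependence on $k$ disappears. The integral
in Eq.~(\ref{eq:master}) is then exactly $K_0\,G(x,\tau_0\sh)$.

For resolved photons we sum over the final states and define
$B_a(z,\tau)=\sum_{(b,c)}P_{ba}\,(K_0+C_a\epsilon)$. Explicitly,
\begin{equation}
 B_q=\frac49\,\frac{U_q+\epsilon wV_q}{w^2},\qquad
 B_g=\frac{U_g+\epsilon wV_g}{w^2},
\end{equation}
with
\begin{align}
 U_q&=18-50w+22w^2,& V_q&=8-12w,\nonumber\\
 U_g&=18-\tfrac{142}3w+\tfrac{77}3w^2+12w^3,& V_g&=18-21w-12w^2 .
\end{align}
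On $0\leq w\leq1/4$ the $U_a$ decrease and the $wV_a$ increase. The relative
deviation from the Born value is therefore at most $2\epsilon/11$ for quarks
and $72\epsilon/191$ for gluons. It differs between the two, so a common
factor cannot remove it. It can, however, be absorbed in a redefinition of the
scattering angle.

Consider the ratio $r=4B_g/(9B_q)$,
\begin{equation}
 r(w,\epsilon)=1+\frac{w\left(\frac83+\frac{11}3w+12w^2\right)
 +\epsilon w\,(10-9w-12w^2)}{18-50w+22w^2+\epsilon w\,(8-12w)},
\end{equation}
for $0<w\leq1/4$ and $0\leq\epsilon\leq1$. The numerator of the fraction is
positive and increases with $w$, since $10-18w-36w^2>0$. The denominator is
positive, and its derivative is at most $-42+20w<0$. Thus
$\partial r/\partial w>0$, and $r\to1$ as $w\to0$. Moreover,
$\partial r/\partial\epsilon>0$, because $V_g/V_q\geq3/2$ while
$U_g/U_q\leq r(1/4,0)=191/165$.

It follows that for each $z_0<1/2$, with $w_0=z_0\zb_0$, the equation
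\begin{equation}
 r(w,\epsilon)=r(w_0,0)
 \label{eq:shift}
\end{equation}
has exactly one solution $z\in(0,z_0]$. It increases smoothly with $z_0$,
decreases with $\tau$, and equals $z_0$ at $\tau=0$. On any closed bin of
$z_0$ inside $(0,1/2)$, we can therefore choose $\tau_0>0$ such that
$z>\tau_0$ for all $\tau\leq\tau_0$.

We use Eq.~(\ref{eq:shift}) to assign a value $z_0(z,\tau)$ to each event.
Events for which no value in the bin results are discarded. The others are
histogrammed in $z_0$ with the non-negative weight
\begin{equation}
 W^*=W\,\frac{B_q(z_0,0)}{B_q(z,\tau)}\,\frac{\partial z_0}{\partial z}.
 \label{eq:Wstar}
\end{equation}
The last factor cancels the Jacobian from $z$ to $z_0$. The middle factor
turns $B_q(z,\tau)$ into $B_q(z_0,0)$. By Eq.~(\ref{eq:shift}), it also turns
$B_g(z,\tau)$ into $B_g(z_0,0)$. The integrand of Eq.~(\ref{eq:master}) is now
independent of $k$ up to the cut, and
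\begin{multline}
 \frac{\dd^3\sigma^*}{\dd\xi\,\dd x\,\dd z_0}
 =\frac{\pi\alpha_s^2}{4\sh\,w_0^2}
 \bigg[U_g(w_0)f_g(\xi)+\frac49\,U_q(w_0)\sum_{q,\bar q}f_q(\xi)\bigg]\\
 \times G(x,\tau_0\sh)+\sigma_q .
 \label{eq:local}
\end{multline}
This is the Born formula with $g$ replaced by $G$. It holds for any $k$
dependence of $G$ and any parton densities of the projectile. The term
$\sigma_q$ is unchanged, since $W^*=1$ in Born kinematics.

In the language of Eq.~(\ref{eq:h}), $h(M)\equiv1$ at $\mu^2=\tau_0\sh$. The
sum in Eq.~(\ref{eq:tail}) then has no NLO or NNLO term,
\begin{equation}
 xG(x,\mu^2)=xg(x,\mu^2)+\frac43\zeta_3\ab^3\int_x^1\dd x'\,F(x')
 \ln^2\frac{x'}{x}+\dots
\end{equation}
What remains is the scheme factor $R_N$. The same factor appears in
deep-inelastic scattering \cite{CH} and cancels when the two processes are
compared.

Little of the kinematic reach is lost. Take $\tau_0=1/5$, which puts $\mu$
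close to $\bar E_T$, and $1/3\leq z_0\leq0.45$. We have
\begin{equation}
 r(3/16,1/4)\simeq1.1115<r(2/9,0)\simeq1.1135 .
\end{equation}
By monotonicity, all events in the bin have $w>3/16$, that is,
$z>1/4>\tau_0$. The requirement $\sqrt{w\sh}>25\gev$ is thus met for
$\sh\geq\frac43(50\gev)^2$, which is $4/3$ of the kinematic limit. At $y=0.85$
this corresponds to $x_\gamma^{\rm obs}x_p^{\rm obs}\simeq0.004$ for
$\sqrt S=959\gev$ and $0.002$ for $\sqrt S=1357\gev$.

For the gluon in the photon, the projectile is the proton, and
Eq.~(\ref{eq:local}) covers all channels. For the gluon in the proton, it
covers the bins with $x_\gamma^{\rm obs}<1$. In the bin containing
$x_\gamma^{\rm obs}=1$, the weight $W$ treats the direct term exactly and the
resolved admixture within the bounds given above.

All three channels can also be treated exactly at once, after integration over
a bin in $z$. We multiply $W$ by $1+\sum_j\lambda_j(\tau)B_j(z,0)$, with
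$j=\gamma,q,g$, and require
\begin{equation}
 \int\dd z\Big[1+\sum_j\lambda_j(\tau)B_j(z,0)\Big]B_a(z,\tau)
 =\int\dd z\,B_a(z,0),\qquad a=\gamma,q,g .
\end{equation}
The functions $w^2B_a(z,0)$ are proportional to $w-2w^2$, $U_q$ and $U_g$,
which are linearly independent. At $\tau=0$ the matrix of this linear system
is thus an invertible Gram matrix, and the solution is $\lambda_j=0$. By
continuity, a solution with a non-negative weight exists for sufficiently
small $\tau_0$. We have not determined the largest such $\tau_0$.

\section{Conclusion}

We have extended the NLO description of dijet photoproduction by the leading
low-$x$ logarithms of all orders, on the proton side and on the photon side.
They are given by Eqs.~(\ref{eq:K}) and (\ref{eq:h}) for general cuts and by
Eq.~(\ref{eq:allorders}) for a cut on the imbalance. For the THERA cuts in the
region (\ref{eq:region}), the NNLO coefficient is Eq.~(\ref{eq:h2}). With the
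weights (\ref{eq:W}) and (\ref{eq:Wstar}), the process-dependent logarithms
cancel to all orders, and dijets measure the gluon density at the observed
value of $x$. Since the weights involve only jet momenta, the construction
also applies at the LHeC and FCC and in ultraperipheral collisions, as long as
only one of the two momentum fractions is small.

These results rest on high-energy factorization and have its accuracy. We have
not calculated subleading logarithms, hadronization or the underlying event,
and we have made no comparison with a numerical NLO program. The NLO
corrections without low-$x$ enhancement remain in the weighted cross section
and can be obtained from existing programs. As in any dijet analysis, the
quark densities of the target must be supplied or fitted together with the
gluon.

\end{document}
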